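\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{descript}[theorem]{Description}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kon}{k_{\mathrm{on}}}
\newcommand{\koff}{k_{\mathrm{off}}}
\newcommand{\kfb}{k_{\mathrm{fb}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal rates for the Fleming--Viot limit\\ of a stochastic model for cell polarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta proved that a stochastic model of cell polarity with $N$ molecules converges, after a random initial time, to a Fleming--Viot process. We find the exact order of the error. Let $h$ be the equilibrium fraction of molecules on the membrane and let $K=Nh^2$. The Wasserstein distance between the two processes is of order $\sqrt{\log K/K}$ on path space. It is of order $1/\sqrt K$ at a single time, uniformly up to and including stationarity. The estimates remain valid as $h\to0$, and the limit theorem holds if and only if $K\to\infty$. We identify the initial law of the limit as a Dirichlet process. We also prove that polarity recurs at every diffusion speed, and find the order of its probability.
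\end{abstract}

\section{Introduction}\label{sec1}

A cell is polarized when the signaling molecules on its membrane gather in one region. One proposed cause is positive feedback, in which membrane molecules draw further molecules from the cytosol to their own location. Diffusion on the membrane works against this clustering. Altschuler, Angenent, Wang and Wu \cite{AAWW} introduced a stochastic model of the competition between the two effects. Gupta \cite{G1} found a scaling of its rates under which it has a nontrivial infinite population limit. In that scaling the model is as follows.

\begin{descript}\label{model}
A spherical cell of radius $R$ contains $N$ molecules, of which $n$ are currently on the membrane. Initially $n=0$.
\begin{itemize}
\item \emph{Association}: each cytosol molecule attaches to a uniform point of the membrane at rate $\kon$, and founds a new \emph{clan}.
\item \emph{Dissociation}: each membrane molecule returns to the cytosol at rate $N\koff$.
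\item \emph{Recruitment}: at rate $\kfb(N-n)$, each membrane molecule brings a cytosol molecule to its own location and into its own clan.
\item \emph{Diffusion}: membrane molecules perform independent Brownian motions with speed $D$.
\end{itemize}
\end{descript}

We will work with the quantities
\[
h=1-\frac{\koff}{\kfb},\qquad \theta=\frac{\kon}{\kfb},\qquad \gamma=\frac{\koff}{h},\qquad \chi=\frac{D}{\gamma R^2},\qquad K=Nh^2 .
\]
All parameters may depend on $N$, subject to the following condition, in which $L\ge2$ is an arbitrary fixed number.

\begin{assumption}\label{assume}
$0<\koff<\kfb\le L\koff$, \ $1/L\le\theta\le L$ \ and \ $0\le\chi\le L$.
\end{assumption}

Any fixed rates with $\kfb>\koff>0$ and $\kon>0$ satisfy this for some $L$. The assumption also lets $h$ tend to $0$ at any speed.

For fixed rates, Theorem 2.3 of \cite{G1} gives stopping times $\tau_N\to0$ after which the membrane population converges in distribution to $h$ times a Fleming--Viot process. The theorem assumes that the states at time $\tau_N$ converge. It does not identify their limit and it gives no rate. Gupta \cite{G2} later extended the convergence to populations with several types. More recently, Forien \cite{For}, Garrett and Nava Trejo \cite{GN}, and Andr\'e, Foutel-Rodier and Schertzer \cite{AFS} proved limit theorems for the type frequencies or the genealogy of density-regulated branching processes with general offspring laws. These convergence theorems are also qualitative. Gan and Ross \cite{GR} obtained explicit error bounds, but for stationary Wright--Fisher models with constant size and infinite-alleles mutation. We know of no earlier rate of convergence for the model above.

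In this paper we prove upper and lower bounds of the same order, both for paths and for single times. We also find the exact range of $h$ in which the limit theorem holds. Finally, we turn the partly heuristic argument for recurring polarity in \cite{G1} into a theorem, valid for all diffusion speeds.

Our starting point is the particle construction of Donnelly and Kurtz \cite{DK}, in the form used in \cite{G1}. We also use Hoppe's urn \cite{Hop}, the representation of Kingman's coalescent by cut points in an interval \cite{Kin,LS}, and the heat kernel approach \cite{AST,BL} to the matching bound of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Our contribution lies in the couplings built from these tools.

The results are stated in Section \ref{sec2}. Section \ref{sec3} discusses their biological meaning and the questions that remain open. Section \ref{sec4} contains the proofs.

\section*{Notation}
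The membrane is the sphere $E\subset\mathbb R^3$ of radius $R$, with Laplace--Beltrami operator $\Delta_E$. A molecule has a \emph{type} $(y,z)\in E\times[0,1]$, where $y$ is its location and $z$ labels its clan. New clans receive independent uniform labels. Let $\pi$ be the uniform probability measure on $E\times[0,1]$, and write $\langle f,\eta\rangle=\int f\,d\eta$. For a signed measure $\eta$ on $E\times[0,1]$ let
\[
\|\eta\|=\sup\bigl\{\langle f,\eta\rangle:\ f\text{ continuous},\ |f|\le1,\ |f(y,z)-f(y',z)|\le|y-y'|/R\bigr\}.
\]
This norm is weakly lower semicontinuous. It dominates the usual bounded Lipschitz norm, because no Lipschitz condition is imposed in $z$.

Positive constants $c,C$ depend only on $L$ and may change from line to line. A subscript, as in $C_T$, indicates a further dependence.

\section{The main results}\label{sec2}

Let $\mu^N(t)$ be the measure that gives mass $1/N$ to the type of each membrane molecule at time $t$. Let $\nu$ be the Fleming--Viot process of \cite{G1}. Its generator acts on $\Phi(\beta)=\prod_{i=1}^m\langle f_i,\beta\rangle$, with smooth $f_i$, by
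\begin{align*}
\mathbb A\Phi(\beta)={}&\sum_i\Bigl\langle \tfrac D2\Delta_Ef_i+\gamma\theta(\langle f_i,\pi\rangle-f_i),\beta\Bigr\rangle\prod_{j\ne i}\langle f_j,\beta\rangle\\
&+\gamma\sum_{i\ne j}\bigl(\langle f_if_j,\beta\rangle-\langle f_i,\beta\rangle\langle f_j,\beta\rangle\bigr)\prod_{k\ne i,j}\langle f_k,\beta\rangle .
\end{align*}
We take $\nu(0)$ to be the \emph{Dirichlet process with parameter $\theta\pi$}. Thus $\nu(0)$ has atoms at independent $\pi$-distributed types, with independent $\mathrm{GEM}(\theta)$ weights.

The process $\nu$ has weakly continuous paths and converges in law to a unique stationary distribution (\cite{EK} and \cite[Proposition 2.5]{G1}). The process $\mu^N$ also converges to a unique stationary distribution, since it regenerates whenever the membrane is empty.

For a time interval $I$ define the Wasserstein distance
\[
W_N(I)=\inf\ \EE\sup_{t\in I}\bigl\|h^{-1}\mu^N(t)-\nu(t)\bigr\|,
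\]
where the infimum is over all couplings of the two processes. Write $W_N(t)=W_N(\{t\})$, and let $W_N(\infty)$ be the corresponding distance between the stationary distributions. Let
\[
t_N=\frac{C_0\log K}{\gamma K},
\]
where $C_0=C_0(L)$ is the constant of Lemma \ref{size}.

\begin{theorem}\label{main}
Suppose that Assumption \ref{assume} holds, and let $T>0$. There are positive constants $c_T,C_T,K_T$, depending only on $L$ and $T$, with the following properties.
\begin{itemize}
\item[(A)] If $K\ge K_T$, then for every $s\ge t_N$,
\[
c_T\sqrt{\frac{\log K}{K}}\le W_N\bigl([s,s+T/\gamma]\bigr)\le C_T\sqrt{\frac{\log K}{K}} .
\]
\item[(B)] If $K\ge K_T$, then for every $t\in[T/\gamma,\infty]$,
\[
\frac{c_T}{\sqrt K}\le W_N(t)\le\frac{C_T}{\sqrt K}.
\]
\item[(C)] For every $K_1$ there is $c_1=c_1(L,T,K_1)>0$ such that, if $K\le K_1$, then for every $s\ge0$,
\[
\PP\Bigl(\sup_{s\le t\le s+T/\gamma}\bigl|h^{-1}\langle1,\mu^N(t)\rangle-1\bigr|>c_1\Bigr)\ge c_1 .
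\]
\end{itemize}
\end{theorem}

For fixed rates the two orders are $\sqrt{\log N/N}$ and $1/\sqrt N$. Parts (A) and (C) together give the following criterion.

\begin{corollary}\label{iff}
Keep $L,R,\theta,\chi$ fixed as $N\to\infty$, so that the law of $\nu(\cdot/\gamma)$ is fixed. Then $h^{-1}\mu^N(\cdot/\gamma)$ converges in distribution to $\nu(\cdot/\gamma)$ on every compact subinterval of $(0,\infty)$ if and only if
\[
\sqrt N\,(1-\koff/\kfb)\to\infty .
\]
\end{corollary}

\begin{remark}
For fixed rates, part (A) shows that $\mu^N(t_N+\cdot)$ converges in distribution to $h\nu$. The time shift is deterministic, and no hypothesis on the initial states is needed.

We can also identify the initial law in \cite[Theorem 2.3]{G1}. Since $\tau_N\to0$, any subsequential limit of $\mu^N(\tau_N+\cdot)$ has the law of $h\nu(t)$ at each $t>0$. By path continuity the same holds at $t=0$. So the hypothesis of that theorem always holds, and its initial law is that of the Dirichlet process.

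The order of $t_N$ cannot be reduced. Indeed, \eqref{rates} below gives $\EE\, h^{-1}\langle1,\mu^N(t)\rangle\le\theta e^{L\gamma Kt}/K$.
\end{remark}

The ideas behind the theorem are as follows. Apart from diffusion, the finite population is exactly a part of the infinite one, observed on a random clock. The speed of this clock fluctuates by $K^{-1/2}$. The fluctuations average out, so the clock itself is wrong by only $K^{-1}$. Brownian motion turns this into a spatial error of order $K^{-1/2}$.

What remains is the error made in sampling from $\nu$. On a two-dimensional surface the general bound for this error carries a factor $\sqrt{\log}$. This factor is affordable in (A) but not in (B). For (B) we sample the genealogy at evenly spaced points and then adjust its branch lengths.

The lower bounds come from the total mass. Dividing by the total mass cannot improve the exponent $1/2$, as the next result shows.

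\begin{proposition}\label{quant}
Let $\chi>0$, $N\ge2$ and $t\in[T/\gamma,\infty]$. Every random probability measure $\beta$ supported on at most $N$ points, however it is coupled with $\nu(t)$, satisfies $\EE\|\beta-\nu(t)\|\ge c_{T,\chi}(N\log N)^{-1/2}$.
\end{proposition}

Following \cite{G1}, we call a nonzero measure \emph{$\eps$-polarized} if at least a fraction $1-\eps$ of its mass belongs to one clan and lies in one closed hemisphere. Let $p_\eps$ and $p^N_\eps$ be the stationary probabilities of this event for $\nu$ and for $\mu^N$.

\begin{theorem}\label{polar}
Under Assumption \ref{assume}, for every $0<\eps<1$,
\[
\max\{c,\,1-C\chi^2\}\,\eps^\theta\le p_\eps\le\frac{\eps^\theta}{1-\eps}.
\]
Moreover, $p_\eps^N\ge c\,\eps^\theta$ for all $0<\eps<1$ once $K$ exceeds a constant depending only on $L$.
\end{theorem}

\section{The biological interpretation}\label{sec3}

Theorem \ref{main} is a statement about each finite cell. It therefore applies directly to the unscaled model of \cite{AAWW}, whose feedback and dissociation rates are $N\kfb$ and $N\koff$. The accuracy of the Fleming--Viot description is governed by $K=Nh^2$. It is not governed by the number $Nh$ of membrane molecules, which can be much larger. Feedback needs to exceed dissociation only by a relative margin that is large compared with $N^{-1/2}$. This is the width of the critical window for the SIS epidemic \cite{DL}, whose size follows the same chain as the membrane population with $\kon=0$.

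The clan sizes need no time to equilibrate. Given the number of membrane molecules, the clans follow the Ewens sampling formula at every time (Section \ref{forests}). For linear birth processes with immigration this is classical \cite{Tav}. It explains the initial law of $\nu$: the first growth phase creates the equilibrium clan sizes before diffusion has time to act.

In \cite[Section 3]{G1} the positivity of $p_\eps$ is argued heuristically for slow diffusion, and precise estimates are left as an open question. Theorem \ref{polar} shows that $p_\eps$ is of order $\eps^\theta$ at every diffusion speed. Diffusion affects only the constant, and $p_\eps/\eps^\theta$ is close to $1$ when $\eps$ and $\chi$ are small. By the ergodic theorem the stationary cell is $\eps$-polarized for a fraction $p_\eps>0$ of the time, so polarity recurs. For finite cells this fraction stays bounded away from zero as $N$ grows.

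Several questions remain. We have found the order of $W_N$ but not its leading constant. For the population divided by its actual mass, our upper bounds still hold. With fixed rates, however, they differ from Proposition \ref{quant} by logarithmic factors. We have not identified the limit when $K$ stays bounded, and we have not treated the multi-type models of \cite{G2}.

\section{Proofs}\label{sec4}

We choose units in which $R=\gamma=1$. Then $\koff=h$, $\kfb=h/(1-h)$, $D=\chi$ and $1-h\ge1/L$. Except in the proof of part (C), we assume that $K$ is large enough in terms of $L$ and $T$.

Let $n_*=Nh$, so that $K=hn_*\le n_*$, and write $x=n/n_*$. The number $n(t)$ of membrane molecules is a birth and death chain on $\{0,\dots,N\}$. Its rates and its generator $G$ satisfy
\begin{equation}\label{rates}
b_n=n_*(n+\theta)\frac{1-hx}{1-h},\qquad d_n=n_*n,\qquad Gx=\frac{Kx(1-x)+\theta(1-hx)}{1-h}.
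\end{equation}
Put $\lambda_j=j(j-1+\theta)$ and
\[
g(n)=\frac{b_n}{\lambda_{n+1}}=\frac{1-hx}{(1-h)(x+1/n_*)},\qquad
\tilde g(n)=\frac{d_n}{\lambda_n}=\frac1{x+(\theta-1)/n_*}\quad(n\ge1\text{ for }\tilde g).
\]

\subsection{Particle systems and forests}\label{forests}

An \emph{insertion at level $j$} puts a new particle at level $j$ and moves those at levels $\ge j$ up by one. A \emph{fresh} particle is one whose type is drawn independently from $\pi$.

In the infinite system $X=(X_1,X_2,\dots)$, a copy of $X_i$ is inserted at level $j$ at rate $2$ for each $i<j$. A fresh particle is inserted at each level at rate $\theta$. Insertions at levels $\le j$ thus have total rate $\lambda_j$. In the finite system $X^N$, when there are $n$ particles, insertions at levels $\le n+1$ occur at $g(n)$ times these rates, and the top particle is removed at rate $d_n$. In both systems the particles diffuse independently between jumps.

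Write $Z_m(t)=m^{-1}\sum_{i\le m}\delta_{X_i(t)}$. We use two facts from \cite{DK} and \cite[Section 4.2]{G1}.
\begin{itemize}
\item[(L1)] Let $X(0)$ be an i.i.d.\ sample from $\nu(0)$. Then the weak limits of $Z_m(t)$ form a version of $\nu$. Given $\mathcal F^\nu_t=\sigma(\nu(u):u\le t)$, the $X_i(t)$ are i.i.d.\ with law $\nu(t)$.
\item[(L2)] The process $N^{-1}\sum_i\delta_{X^N_i}$ is a version of $\mu^N$. Given the history of the unordered population, the order of the particles is uniformly random.
\end{itemize}
Fact (L2) holds because insertions and removals preserve a uniformly random order, and the parent or the removed particle is then uniformly chosen. It is therefore valid for any type space, and for any motion common to all levels, even one that depends on $n$.

Given durations $a=(a_1,\dots,a_n)$, possibly random, define the \emph{forest} $F(a)$ as follows. For $j=1,\dots,n$, add a particle. It is fresh with probability $\theta/(j-1+\theta)$, and otherwise it is a copy of a uniformly chosen existing particle. Then let all $j$ particles diffuse for time $a_j$; this is \emph{epoch $j$}. At the end, list the types in uniformly random order. All choices are independent of $a$. The clans of $F(a)$ are generated by Hoppe's urn, so they follow the Ewens sampling formula \cite{Hop}.

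For a vector $S$ of durations let
\[
\Sigma_j=\sum_{i\ge j}S_i,\qquad S[t]_j=\Sigma_j\wedge t-\Sigma_{j+1}\wedge t .
\]
Thus $S[t]$ keeps only the last $t$ units of time. Throughout, $\xi_j$ denotes i.i.d.\ standard exponential variables.

Trace the first $n$ levels of either system back from time $t$, ending a line when it reaches a fresh insertion. When $j$ lines remain, they occupy the first $j$ levels. One of them is lost exactly at an insertion at a level $\le j$. Independently of its time, that insertion is fresh with probability $\theta/(j-1+\theta)$, and its level or pair of levels is uniform. Reading these events forward gives two representations.
\begin{itemize}
\item[(F1)] $X^N(t)$ has the law of $F(a^N)$, where $a^N_j$, $j\le n(t)$, is the time during which there are $j$ lines. Given the path of $n(\cdot)$, an upward jump to size $m$ removes one of $j$ lines with probability $\lambda_j/\lambda_m$. All lines are lost by time $0$.
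\item[(F2)] $(X_1(t),\dots,X_n(t))$ has the law of $F(S[t])$, where $S=(\xi_j/\lambda_j)_{j\le n}$. Letting $t\to\infty$, a stationary sample has the law of $F(S)$.
\end{itemize}
In (F2), the lines that reach time $0$ carry a sample from the Dirichlet process. Such a sample has the law of $F(0,\dots,0)$ by \cite{BM}.

If $W$ is a standard Brownian motion in $\mathbb R^3$, the solution of
\begin{equation}\label{sde}
dY=\alpha\,Y\times dW-\alpha^2Y\,dt
\end{equation}
is a Brownian motion on $E$ with speed $\alpha^2$. The exponential martingale inequality gives
\begin{equation}\label{subg}
\EE\exp\Bigl(c\,\sup_{v\le u}|Y(v)-Y(0)|^2/(\alpha^2u)\Bigr)\le C .
\end{equation}
Suppose that $Y'$ solves \eqref{sde} with the same $W$ and coefficient $\alpha'$. By It\^o's formula,
\begin{equation}\label{drift}
\text{the drift of }|Y-Y'|^2\text{ equals }2(\alpha-\alpha')^2\,Y\cdot Y'\le2(\alpha-\alpha')^2 .
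\end{equation}
Define
\[
H(a,a')^2=\sum_j\Bigl(\sqrt{a_j}-\sqrt{a'_j}\Bigr)^2\le\sum_j|a_j-a_j'| .
\]
Adding the same nonnegative vector to $a$ and $a'$ does not increase $H$.

\begin{lemma}\label{couple}
If $a$ and $a'$ have the same length, then $F(a)$ and $F(a')$ can be coupled as an exchangeable list of pairs, with equal clans in each pair and locations satisfying
\[
\EE\bigl[|Y_i-Y_i'|^2\mid a,a'\bigr]\le2\chi H(a,a')^2 .
\]
\end{lemma}

\begin{proof}
Use the same parents, fresh types and final order. In epoch $j$, run \eqref{sde} for unit time with coefficients $\sqrt{\chi a_j}$ and $\sqrt{\chi a'_j}$, using the same noise for paired particles. Sum \eqref{drift} along each ancestral line.
\end{proof}

Truncation at $t$ needs an estimate of its own.

\begin{lemma}\label{trunc}
Let $S=(\xi_j/\lambda_j)_{1\le j\le n}$ or $S=(\xi_j/(j(j-1)))_{2\le j\le n}$. Then, uniformly in $n$,
\begin{equation}\label{tail}
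(\EE\Sigma_j^p)^{1/p}\le C_p/j\qquad(p\ge1).
\end{equation}
Let $t\ge T$, $r=\min_{j\le n+1}|\Sigma_j-t|$ and $\psi(\Delta)=\min\{\Delta^{1/2},\Delta r^{-1/2}\}$. Then $H(S[t],S[t'])\le\psi(|t-t'|)$ for all $t'\ge0$. Moreover, every random variable $\Delta\ge0$ satisfies
\[
\EE\psi(\Delta)\le C_T(\EE\Delta)^{2/3}.
\]
\end{lemma}

\begin{proof}
Minkowski's inequality gives \eqref{tail}. The $\ell^1$ distance between $S[t]$ and $S[t']$ is at most $|t-t'|$. If $|t-t'|<r$, they differ in at most one coordinate, and that coordinate of $S[t]$ is at least $r$. This proves the bound on $H$.

By \eqref{tail}, the number of lines at backward time $T/2$ has second moment at most $C_T$. So at all backward times beyond $T/2$, the expected rate at which lines are lost is at most $C_T$. Hence $\PP(r\le y)\le C_Ty$ for $y<T/2$, and $\EE r^{-1/2}\le C_T$. Now apply H\"older's inequality to $\psi(\Delta)\le\Delta^{2/3}r^{-1/6}$.
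\end{proof}

\subsection{The population size}

Let $\bar n(t)$, $t\in\mathbb R$, be the stationary version of the size chain, and let $\bar x=\bar n/n_*$. Run $n$ independently of $\bar n$ until they meet, and let them agree afterwards. Then $n\le\bar n$. Let $\zeta_j$ be the last time in $[0,t_N]$ at which $X^N$ has an insertion at a level $\le j$, or $0$ if there is none.

\begin{lemma}\label{size}
There is $C_0=C_0(L)$ such that, with $t_N=C_0\log K/K$, the following hold.
\begin{itemize}
\item[(a)] $\EE e^{cK(\bar x-1)^2}\le C$, and $\PP(\bar x\ge1+y)\ge ce^{-CKy^2}$ for $0\le y\le1/(2L)$.
\item[(b)] $\PP(\sup_{[0,u]}|\bar x-1|\ge y)\le C(1+uK^2)e^{-cK(y^2\wedge y)}$ for all $u,y>0$.
\item[(c)] $\PP(n(t_N)\ne\bar n(t_N))\le K^{-2}$.
\item[(d)] $\EE\zeta_j\le C\lambda_j/K$ for all $j\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By detailed balance, $\PP(\bar n=n)$ is proportional to $p(N-n)\Gamma(n+\theta)/n!$, where $p$ is the Poisson mass function with mean $N(1-h)\in[N/L,N]$. Stirling's formula shows that $\Gamma(n+\theta)/n!$ is comparable to $(n+1)^{\theta-1}$, and that
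\[
cN^{-1/2}e^{-CK(x-1)^2}\le p(N-n)\le CN^{-1/2}e^{-cK(x-1)^2},\qquad0\le n\le N .
\]
Multiply by $((n+1)/n_*)^{\theta-1}$ and sum over $n$. For $x\ge1/2$ this factor is absorbed by the exponential. The terms with $x<1/2$ contribute at most $C\sqrt Ke^{-cK}$. Hence the sum is comparable to $1$, and it stays bounded after inserting $e^{c'K(x-1)^2}$ for small $c'$. For the lower bound in (a), keep the terms with $1+y\le x\le1+y+K^{-1/2}$.

(b) For $|v|\le1$ let $f_v=e^{vK(x-1)}$. By \eqref{rates},
\begin{equation}\label{expo}
Gf_v=(e^{vh}-1)(b_n-e^{-vh}d_n)f_v,\qquad|Gf_v|\le CK^2(1+x^2)f_v .
\end{equation}
Part (a) gives $\EE(1+\bar x^2)f_v(\bar n)\le Ce^{CKv^2}$. By Dynkin's formula and optional stopping,
\[
\PP\Bigl(\sup_{[0,u]}f_v(\bar n)\ge e^{|v|Ky}\Bigr)\le C(1+uK^2)e^{CKv^2-|v|Ky}.
\]
Take $v=\pm c(y\wedge1)$.

(c) Let $\sigma$ be the first time that $x\ge1/2$. For $x\le1/2$ we have $b_n\ge(1+h/2)n_*(n+\theta)$. Put $q=1+8/h$ and $f(n)=q/(n+q)$. For $x\le1/2$,
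\[
\frac{Gf}{f}=-\frac{b_n}{n+q+1}+\frac{d_n}{n+q-1}\le-K\,\frac{hn/4+\theta}{hn+10}\le-c_2K,\qquad c_2=\frac1{10L}.
\]
Therefore
\begin{equation}\label{super}
e^{c_2K(t\wedge\sigma)}f(n(t\wedge\sigma))\quad\text{is a supermartingale started from }1 .
\end{equation}
Since $f\ge1/K$ before $\sigma$, we get $\PP(\sigma>t)\le Ke^{-c_2Kt}$.

Next consider $f^*=e^{-K(x-1/2)/4}$. Since $e^{h/4}\le1+h/2$, \eqref{expo} gives $Gf^*\le0$ for $x\le1/2$. It gives $Gf^*\le CK^2$ for $x>1/2$. Hence
\begin{equation}\label{barrier}
\PP\Bigl(\inf_{[\sigma,\sigma+1]}x\le1/4\Bigr)\le CK^2e^{-K/16}.
\end{equation}

Now suppose that $x\ge1/4$, $|\bar x-1|\le1/8$ and $y=\bar x-x>0$. By \eqref{rates}, the drift of $y$ is at most $-Ky/8$. It makes jumps of size $\pm1/n_*$ at total rate at least $n_*^2$. Since $\sqrt{1+v}\le1+v/2-v^2/16$ for $|v|\le1$, the drift of $\sqrt y$ is at most
\[
-\tfrac1{16}\bigl(K\sqrt y+y^{-3/2}\bigr)\le-\tfrac1{32}\bigl(K\sqrt y+K^{3/4}\bigr).
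\]
So $U=\sqrt y+K^{-1/4}1_{\{y>0\}}$ has drift at most $-KU/32$. The probability that the pair stays in this region throughout $[\sigma,\sigma+t]$ is therefore at most $3K^{1/4}e^{-Kt/32}$.

Take $t=t_N/2$ here and in the bound on $\sigma$, with $C_0$ large. Together with \eqref{barrier} and (b), this proves (c).

(d) Insertions at levels $\le j$ have intensity at most $\lambda_jg(n)$, and $g(n)\le Ln_*/(n+1)$. Fix $u\le t_N$. Outside an event of probability $2e^{-c_2Ku/2}$, the supermartingale \eqref{super} stays below $\frac12e^{c_2Ku/2}$. In that case $f(n(v))\le\frac12e^{-c_2Kv/2}$ for $u\le v<\sigma$. This forces $n(v)\ge q$, and so
\[
g(n(v))\le LKf(n(v))\le LKe^{-c_2Kv/2}.
\]
For $\sigma\le v\le t_N$ we have $g(n(v))\le4L$ outside the event in \eqref{barrier}. Integrating the intensity over $[u,t_N]$ gives $\PP(\zeta_j>u)\le C\lambda_j(e^{-c_2Ku/2}+t_N)$. Now integrate over $u\le t_N$ and use $t_N^2\le C/K$.
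\end{proof}

Since $n\le\bar n$, we have $|x-1|\le|\bar x-1|+1_{\{n\ne\bar n\}}$. So for $s\ge t_N$, Lemma \ref{size} gives
\begin{equation}\label{mass}
\EE|x(s)-1|\le\frac C{\sqrt K},\qquad\EE\sup_{[s,s+T]}|x-1|\le C_T\sqrt{\frac{\log K}K}.
\end{equation}
The next lemma expresses the averaging of the clock.

\begin{lemma}\label{clock}
Let $\tau$ be a stopping time of a filtration for which $\bar n$ is Markov, and suppose that $|\bar x-1|\le1/2$ on $[0,\tau)$. For $\varphi=g$ or $\varphi=\tilde g$,
\[
\EE\int_0^\tau\bigl(1-\sqrt{\varphi(\bar n)}\bigr)^2du+\EE\sup_{u\le\tau}\Bigl|\int_0^u(\varphi(\bar n)-1)\,dv\Bigr|\le\frac CK\Bigl(1+\int_0^\infty\PP(\tau>u)^{1/2}du\Bigr).
\]
\end{lemma}

\begin{proof}
Write $m$ for the last integral, and note that $\EE\tau\le m$. For $|x-1|\le1/2$,
\[
\varphi-1=c_\varphi\,x(1-x)+O\bigl((x-1)^2+K^{-1}\bigr),\qquad c_g=\frac1{1-h},\quad c_{\tilde g}=1 .
\]
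Lemma \ref{size}(a) and the Cauchy--Schwarz inequality give $\EE\int_0^\tau(\bar x-1)^2du\le Cm/K$. This controls the first term of the lemma and the error term above.

By \eqref{rates}, for $u\le\tau$,
\[
\frac K{1-h}\int_0^u\bar x(1-\bar x)\,dv=\bar x(u)-\bar x(0)-\mathcal M(u)+O(u).
\]
Here $\mathcal M$ is a martingale whose predictable quadratic variation grows at rate $(b_n+d_n)/n_*^2\le C$. Since $|\bar x(u)-\bar x(0)|\le2$, Doob's inequality completes the proof.
\end{proof}

\subsection{Comparison of the genealogies}

\begin{lemma}\label{genea}
Let $t_N\le t<\infty$. The pair $(n(t),a^N)$ in \textup{(F1)} can be coupled with a sequence $(\xi_j)$ independent of $n(t)$ so that, with $S=(\xi_j/\lambda_j)_{j\le n(t)}$ and $H=H(a^N,S[t])$,
\[
\EE(H^2\wedge1)\le\frac{C\log K}K,\qquad\text{and}\qquad\EE(H\wedge1)\le\frac{C_T}{\sqrt K}\quad\text{if }t\ge T .
\]
\end{lemma}

\begin{proof}
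Attach insertions to the upward jumps of $\bar n$ as in the finite system, using those of $X^N$ after the chains have met. Trace $\bar n(t)$ lines back from time $t$. Let $\bar S_j$ be the time spent with $j$ lines, and let $\bar\Sigma_j=\sum_{i\ge j}\bar S_i$.

The chain $\bar n$ is reversible. So in backward time, with $j$ lines and size $m$, a line is lost at rate $d_m\lambda_j/\lambda_m=\lambda_j\tilde g(m)$. Define
\[
B(u)=\int_0^u\tilde g(\bar n(t-v))\,dv\qquad(u\le\bar\Sigma_1),
\]
and continue $B$ with slope $1$. By the time change theorem for counting processes,
\[
S_j:=B(\bar\Sigma_j)-B(\bar\Sigma_{j+1})=\xi_j/\lambda_j\qquad(j\le\bar n(t)),
\]
where the $\xi_j$ are i.i.d.\ standard exponentials independent of $\bar n(t)$. We complete the sequence with independent variables.

Let $\tau$ be the minimum of $\bar\Sigma_1$ and the first backward time at which $|\bar x-1|>1/2$. Before $\tau$ we have $B'\ge1/2$, so $\tau\le2\Sigma_1$. Let $\mathcal G$ be the event that $\tau=\bar\Sigma_1$ and $n(t_N)=\bar n(t_N)$. By \eqref{tail}, Lemma \ref{size}(b) with $u=K$, and Lemma \ref{size}(c),
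\begin{equation}\label{good}
\PP(\tau<\bar\Sigma_1)\le CK^{-2},\qquad\PP(\mathcal G^c)\le CK^{-2}.
\end{equation}
Put
\[
I=\int_0^\tau(1-\sqrt{B'})^2du,\qquad\Delta=2t_N+\sup_{u\le\tau}|B(u)-u| .
\]
Lemma \ref{clock}, applied to the reversed chain, and \eqref{tail} give $\EE I\le C/K$ and $\EE\Delta\le C\log K/K$.

We now work on $\mathcal G$. Let $t'=t-t_N$, and let $J$ be the number of lines at backward time $t'$. Then $a^N=\bar S[t']+e$, where $e$ records the epochs in the real time interval $[0,t_N]$. With $\zeta_0=0$, it satisfies
\[
e_j\ge0,\qquad e_j=0\ \ (j>J),\qquad\sum_je_j\le t_N,\qquad\sum_{j<J}e_j\le\zeta_J .
\]
The triangle inequality in $L^2$, applied on each epoch, gives $H(\bar S[t'],S[B(t')])^2\le I$. Hence
\[
H\le\sqrt I+H\bigl(S[B(t')]+e,\ S[t]\bigr).
\]
The last two vectors are at $\ell^1$ distance at most $\Delta$. So $H\le\sqrt I+\sqrt\Delta$, which gives the first estimate.

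Let $t\ge T$, and take $r$ and $\psi$ from Lemma \ref{trunc}. Suppose that $\Delta<r$. If $J=0$, the two vectors coincide. Otherwise $B(t')$ and $t$ both lie in epoch $J$ of $S$, and in particular $\Sigma_J>T$. The coordinates $j>J$ then agree. Coordinate $J$ contributes at most $\Delta^2/r$ to the squared distance, and the coordinates $j<J$ contribute at most $\zeta_J$. In all cases,
\[
H\le\sqrt I+\psi(\Delta)+\sum_{j\ge1}1_{\{\Sigma_j>T\}}\sqrt{\zeta_j}.
\]
By Lemma \ref{trunc}, $\EE\psi(\Delta)\le C_T(\log K/K)^{2/3}\le C_TK^{-1/2}$. By \eqref{tail}, $\PP(\Sigma_j>T)\le C_Tj^{-6}$. The Cauchy--Schwarz inequality and Lemma \ref{size}(d) then bound the expectation of the sum by $C_TK^{-1/2}$. This gives the second estimate.

So far $(\xi_j)$ is independent of $\bar n(t)$ rather than $n(t)$. But the law of $(n(t),(\xi_j))$ is within total variation distance $2K^{-2}$ of the product of its marginals. A maximal coupling, conditional on $n(t)$, makes them independent by changing $(\xi_j)$ with probability at most $2K^{-2}$. Both estimates are preserved.
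\end{proof}

\subsection{Proof of part (A) of Theorem \ref{main}}

Let $\omega(u)=\sqrt{u\log(e+1/u)}$, with $\omega(0)=0$. The function $\omega^2$ is increasing and concave. For a probability measure $\beta$ carried by countably many clans, let
\[
\Lambda(\beta)=\sum_z\beta(E\times\{z\})^{1/2}\ge1 .
\]
The next lemma adapts the smoothing argument of \cite{AST,BL} to weights and clans.

\begin{lemma}\label{sample}
Let $X_i$ be i.i.d.\ with law $\beta$. Let $w_i\ge0$ be finitely many weights with $\sum w_i\le1$ and $\sum w_i^2\le u$. Then $\eta=\sum_iw_i(\delta_{X_i}-\beta)$ satisfies
\[
\PP\bigl(\|\eta\|>C\Lambda(\beta)\omega(u)\bigr)\le u^5 .
\]
\end{lemma}

\begin{proof}
Let $\phi_k$ be the real spherical harmonics, orthonormal for the uniform probability measure, with $\Delta_E\phi_k=-\ell_k\phi_k$. A $1$-Lipschitz function $f$ on $E$ with $|f|\le1$ satisfies $|e^{u\Delta_E}f-f|\le2\sqrt u$. Its Fourier coefficients satisfy $\sum_k(1+\ell_k)\hat f_k^2\le2$. Let $\eta_z$ and $\beta_z$ be the restrictions of $\eta$ and $\beta$ to clan $z$. Then
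\[
\|\eta\|\le4\sqrt u+\sqrt2\sum_z\Bigl(\sum_k\frac{e^{-2u\ell_k}}{1+\ell_k}\langle\phi_k,\eta_z\rangle^2\Bigr)^{1/2}.
\]
We have $\EE\langle\phi_k,\eta_z\rangle^2\le u\langle\phi_k^2,\beta_z\rangle$. By the addition formula,
\[
\sum_k\frac{e^{-2u\ell_k}}{1+\ell_k}\phi_k(y)^2=\sum_{l\ge0}\frac{(2l+1)e^{-2ul(l+1)}}{1+l(l+1)}\le C\log(e+1/u).
\]
Hence $\EE\|\eta\|\le C\Lambda(\beta)\omega(u)$. Changing $X_i$ changes $\|\eta\|$ by at most $2w_i$. The bounded differences inequality gives $\PP(\|\eta\|>\EE\|\eta\|+y)\le e^{-y^2/(2u)}$. Take $y=\sqrt{10}\,\omega(u)$.
\end{proof}

\begin{lemma}\label{modulus}
For each $s\ge0$ there is a random variable $\Xi$ with $\EE\Xi^2\le C_T$ such that, almost surely, for all $u,v\in[s,s+T]$ and $m\ge1$,
\[
\|\nu(u)-\nu(v)\|\le\Xi\,\omega(|u-v|),\qquad\|Z_m(u)-\nu(u)\|\le\Xi\,\omega(1/m).
\]
\end{lemma}

\begin{proof}
By (F2), the clan marginal of $\nu(u)$ is a Dirichlet process, so it is atomic. Let $\Lambda^*$ be the supremum of $\Lambda(\nu(u))$ over $u\in s+(\mathbb Q\cap[0,T])$. We first show that $\EE(\Lambda^*)^2\le C_T$.

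Let $\Psi_m(u)$ be the number of clans in the first $m$ levels, and let $\Psi_m^*$ be its maximum on $[s,s+T]$. By (F2), $\Psi_m(u)$ is distributed as a sum of independent Bernoulli variables with means $\theta/(\theta+i)$, $0\le i<m$. Thus $\EE e^{\Psi_m(u)}\le(2m)^C$. The process $\Psi_m$ increases only at insertions at levels $\le m$, which have rate $\lambda_m$, and then by at most one. Therefore
\[
\EE e^{\Psi_m^*}\le(1+e\lambda_mT)(2m)^C,\qquad\EE(\Psi_m^*)^2\le C_T\log^2(2m).
\]
For $0\le p\le1$ we have $\sqrt p\le C\sum_{k\ge0}2^{-k/2}\bigl(1-(1-p)^{2^k}\bigr)$. Summing over clans and using (L1) gives
\[
\Lambda(\nu(u))\le C\sum_{k\ge0}2^{-k/2}\,\EE\bigl[\Psi^*_{2^k}\mid\mathcal F^\nu_u\bigr].
\]
Doob's inequality now bounds $\EE(\Lambda^*)^2$.

Next, fix $m\ge2$ and a time $u\in[s,s+T]$ in the grid $s+m^{-2}\mathbb Z$. We claim that each of the following fails with probability at most $Cm^{-5}$:
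\begin{itemize}
\item[(i)] $\|Z_m(u)-\nu(u)\|\le C\Lambda^*\omega(1/m)$;
\item[(ii)] $\|\nu(u+1/m)-\nu(u)\|\le C\Lambda^*\omega(1/m)$;
\item[(iii)] $\|Z_m(v)-Z_m(u)\|\le3m^{-1/2}$ for all $v\in[u,u+m^{-2}]$.
\end{itemize}
Claim (i) is Lemma \ref{sample}. For (iii), the number of insertions at levels $\le m$ is Poisson with bounded mean. Outside an event of probability $Cm^{-5}$ it is at most $\sqrt m$, and by \eqref{subg} none of the original $m$ particles moves farther than $m^{-1/2}$. This gives (iii).

For (ii), consider the first $k$ levels at time $u+1/m$. Let $w_i$ be the fraction of them that descend from level $i$ at time $u$. Let $w_0$ be the fraction that descend from later fresh particles. Let $\bar d$ be the average distance moved from the ancestor at time $u$, counting $0$ for the latter group. Then
\[
\|Z_k(u+1/m)-\nu(u)\|\le\Bigl\|\sum_{i\ge1}w_i\bigl(\delta_{X_i(u)}-\nu(u)\bigr)\Bigr\|+2w_0+\bar d .
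\]
By \eqref{subg} and Jensen's inequality, $\EE e^{cm\bar d^2}\le C$. So $\bar d\le C\omega(1/m)$ outside an event of probability $Cm^{-5}$.

The weights are independent of $X(u)$ and $\nu(u)$. By the forest description they arise from a P\'olya urn. As $k\to\infty$ they converge in law, up to order, to a Dirichlet$(\theta,1,\dots,1)$ vector with $M$ ones. Here $M$ is the number of $j$ with $\sum_{i\ge j}\xi_i/\lambda_i>1/m$. Since $\sum_{i\ge j}\xi_i/\lambda_i\ge\lambda_{2j}^{-1}\sum_{i=j+1}^{2j}\xi_i$, we have $\PP(M<cm)\le Ce^{-cm}$.

Write the Dirichlet vector as normalized independent gamma variables $e_0,\dots,e_M$. Outside an event of conditional probability $CM^{-5}$,
\[
\sum_{i\ge1}e_i\ge M/2,\qquad\sum_{i\ge1}e_i^2\le3M,\qquad e_0\le\sqrt M .
\]
So for all large $k$ we have $\sum_{i\ge1}w_i^2\le C/m$ and $w_0\le Cm^{-1/2}$, outside an event of probability $Cm^{-5}$. Apply Lemma \ref{sample} and let $k\to\infty$. Lower semicontinuity of the norm and Fatou's lemma give (ii).

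Let $m_0\ge2$ be the least integer such that (i)--(iii) hold at all grid times for all $m\ge m_0$. There are at most $C_Tm^2$ grid times for each $m$, so $\EE m_0\le C_T$. Dyadic chaining with (ii) gives
\[
\|\nu(u)-\nu(v)\|\le C\Lambda^*\omega(|u-v|)
\]
whenever $u-s$ and $v-s$ are dyadic and $|u-v|\le1/(2m_0)$. Weak continuity and lower semicontinuity extend this to all such $u,v$, dyadic or not. Together with (i) and (iii), this gives the second inequality of the lemma for $m\ge m_0$. In the remaining cases the norms are at most $2$. Hence $\Xi=C(\Lambda^*+\sqrt{m_0})$ works.
\end{proof}

\begin{proof}[Proof of the upper bound in \textup{(A)}]
For paired particles let
\[
V=\frac1n\sum_{i\le n}|Y_i^N-\hat Y_i|^2
\]
be the mean squared distance between their locations, with $V=0$ if $n=0$. By (F1), (F2) and Lemmas \ref{couple} and \ref{genea}, we can pair $X^N(s)$ with a vector that, given $n(s)$, has the law of the first $n(s)$ levels of $X(s)$. The pairs are exchangeable and have equal clans, and $\EE V(s)\le C\log K/K$. Extend the second vector to a copy of $X(s)$ using its conditional distribution.

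After time $s$, let $\hat X$ start from this copy and evolve as the infinite system with all rates, including the diffusion speed, multiplied by $g(n(t))$. Apply every insertion at a level $\le n(t-)+1$ to $X^N$ as well, with the same fresh type if there is one. Remove the top particle of $X^N$ at rate $d_n$. Drive level $i$ of both systems by the same noise in \eqref{sde}, with coefficient $\sqrt\chi$ in $X^N$ and $\sqrt{\chi g(n)}$ in $\hat X$.

Then $X^N$ is the finite system. By the usual time change of a well-posed martingale problem,
\[
\hat X(t)=X(A(t)),\qquad A(t)=s+\int_s^tg(n(v))\,dv,
\]
where $X$ is a copy of the infinite system. Note that $A(\infty)=\infty$ because $n$ is recurrent. We take $\nu$ to be the limit of the empirical measures of $X$.

Let $\tau$ be the first time after $s$ at which $|x-1|>1/2$, or $s+T$ if that is earlier. Put $\Delta=\sup_{s\le t\le\tau}|A(t)-t|$. Lemmas \ref{size}(c) and \ref{clock} give
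\begin{equation}\label{fwd}
\EE\int_s^\tau\bigl(1-\sqrt{g(n)}\bigr)^2dt+\EE\Delta\le\frac{C_T}K .
\end{equation}
Here we may replace $n$ by $\bar n$ at a cost $C_TK^{-2}$, since both stopped quantities are bounded by $CT$.

The first $n(t)$ pairs of particles form a finite system of the kind in (L2). So in the filtration of the unordered pairs, the parent at a recruitment and the pair removed at a dissociation are uniformly chosen. Neither event increases $V$ in conditional mean. A fresh pair does not increase $V$ either. By \eqref{drift},
\[
V(t)-2\chi\int_s^t\bigl(1-\sqrt{g(n)}\bigr)^2dv
\]
is a supermartingale. Optional stopping and \eqref{fwd} give $\PP(\sup_{[s,\tau]}V\ge y)\le C_T\log K/(Ky)$. Integrating,
\[
\EE\sup_{[s,\tau]}\sqrt V\le C_T\sqrt{\log K/K}.
\]

Let $\mathcal G$ be the event that $|x-1|\le1/2$ throughout $[s,s+T]$. Then $\PP(\mathcal G^c)\le C_TK^{-2}$ by Lemma \ref{size}. On $\mathcal G$ we have $n(t)\ge K/2$ and $A(t)\le s+2LT$. Take $\Xi$ from Lemma \ref{modulus} for the interval $[s,s+2LT]$. On $\mathcal G$,
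\begin{align*}
\|h^{-1}\mu^N(t)-\nu(t)\|&\le|x(t)-1|+\sqrt{V(t)}+\|Z_{n(t)}(A(t))-\nu(A(t))\|+\|\nu(A(t))-\nu(t)\|\\
&\le|x(t)-1|+\sqrt{V(t)}+\Xi\,\omega(2/K)+\Xi\,\omega(\Delta).
\end{align*}
Off $\mathcal G$ the left side is at most $2+|x(t)-1|$. The Cauchy--Schwarz inequality and the concavity of $\omega^2$ give $\EE[\Xi\,\omega(\Delta)]\le C_T\,\omega(\EE\Delta)$. The bound now follows from \eqref{mass} and \eqref{fwd}.
\end{proof}

\begin{proof}[Proof of the lower bound in \textup{(A)}]
Testing against constants shows that, in any coupling,
\begin{equation}\label{low}
\|h^{-1}\mu^N(t)-\nu(t)\|\ge|x(t)-1| .
\end{equation}
The size chain started from any state stochastically dominates the chain started from $0$. Let $y=c\sqrt{\log K/K}$ with $c$ small. By Lemma \ref{size}(a) and (c), whatever the past up to time $u$, the event $x(u+t_N)\ge1+y$ has conditional probability at least $K^{-1/2}$. There are $\lfloor T/t_N\rfloor$ consecutive such trials in $[s,s+T]$, and $K^{-1/2}/t_N\to\infty$. So for large $K$ one of them succeeds with probability at least $1/2$.
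\end{proof}

\subsection{Proof of part (B) of Theorem \ref{main}}

Lemma \ref{sample} would lose a factor $\sqrt{\log n}$ here. We avoid it by using a coupling in which $Z_n(t)$ is not an independent sample from $\nu(t)$.

\begin{lemma}\label{comb}
For $T\le t<\infty$ and $n\ge1$, the laws of $Z_n(t)$ and $\nu(t)$ have a coupling in which the expected distance is at most $C_Tn^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume $n\ge8$. For two types, let $\varrho$ be the distance between their locations if their clans agree, and $2$ otherwise. It bounds the norm of the difference of their Dirac masses.

A sample from $\nu(t)$ can also be generated on Kingman's tree, in which each pair of lines merges at rate $2$. Give the root a fresh type. Along each branch, replace the type by a fresh one at rate $\theta$. Let locations diffuse on the part of the tree within time $t$ of the leaves. Following each line back only as far as its latest replacement recovers (F2), since diffusion preserves $\pi$.

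We use the following representation of the infinite tree \cite{Kin}, \cite[Section 3.1]{LS}. Let $U_2,U_3,\dots$ be i.i.d.\ uniform on $[0,1]$, and independently let $S_k=\xi_k/(k(k-1))$. At backward times in $[\Sigma_{k+1},\Sigma_k)$, the lines are the $k$ intervals into which $U_2,\dots,U_k$ cut $[0,1]$. Independent uniform points of $[0,1]$ then span Kingman's tree.

Run the types along this infinite tree, and let $\mathcal X(u)$ be the terminal type of the point $u$. The random measure $\nu^\circ=\int_0^1\delta_{\mathcal X(u)}du$ has the same moment measures as $\nu(t)$, and hence the same law.

\emph{An evenly spaced sample.} The points $u_i=i/(n-1)$, $0\le i<n$, divide $[0,1]$ into $n-1$ cells. Fix a cell, and let $\kappa$ be the first index with $U_\kappa$ in it. A point $u$ of the cell and its left endpoint $u_i$ share a line at all backward times beyond $\Sigma_\kappa$. So
\[
\EE\varrho(\mathcal X(u),\mathcal X(u_i))\le C\,\EE\sqrt{\Sigma_\kappa}\le C\,\EE(\kappa-1)^{-1/2}\le Cn^{-1/2},
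\]
because $\EE\Sigma_k=1/(k-1)$ and $\kappa-1$ is geometric with mean $n-1$. It follows that
\begin{equation}\label{even}
\EE\Bigl\|\frac1n\sum_{i<n}\delta_{\mathcal X(u_i)}-\nu^\circ\Bigr\|\le Cn^{-1/2}.
\end{equation}

\emph{The tree spanned by this sample.} For $2\le j\le n$, let $\kappa_j$ be the first $k$ such that $U_2,\dots,U_k$ meet $j-1$ cells. Put $\kappa_{n+1}=\infty$. The spanned tree has $j$ lines for a time
\[
S_j^*=\sum_{\kappa_j\le k<\kappa_{j+1}}S_k .
\]
The order in which the cells are first hit is a uniform permutation, independent of $(\kappa_j)$ and $(\xi_k)$. So each split falls on a uniformly chosen line, exactly as in Kingman's tree. Only the durations need correcting.

For $j<n$, the variables $l_j=\kappa_{j+1}-\kappa_j$ are independent and geometric, with success probabilities $p_j=1-(j-1)/(n-1)$. A geometric sum of exponentials is exponential. Hence the variables
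\[
\xi'_j=p_j\sum_{\kappa_j\le k<\kappa_{j+1}}\xi_k\qquad(2\le j<n),
\]
together with an independent $\xi_n'$, are i.i.d.\ standard exponentials, independent of the permutation. The tree with the same splits and durations $S'_j=\xi'_j/(j(j-1))$ is therefore exactly Kingman's tree with $n$ leaves.

Let $j\le n/2$ and $R_j=\sum_{i=2}^j(l_i-1)$. If $\kappa_j\le k<\kappa_{j+1}$, then $j\le k\le j+R_j$. Thus $1-4R_j/j\le S_j^*/S'_j\le1/p_j$, and
\[
|S_j^*/S'_j-1|\le C(j/n+R_j/j).
\]
We also have $\EE[S'_j\mid(l_i)]\le2l_j/j^2$, and $\EE(l_i-1)^p\le Ci/n$ for $i\le n/2$ and $p=1,2,3$. These give $\EE[l_jR_j]\le Cj^2/n$ and $\EE[l_jR_j^2]\le C(j^2/n+j^4/n^2)$. Consequently
\[
\EE|S_j^*-S'_j|\le\frac C{jn},\qquad
\EE\Bigl(\sqrt{S_j^*}-\sqrt{S'_j}\Bigr)^2\le\EE\frac{(S_j^*-S'_j)^2}{S'_j}\le\frac C{n^2}+\frac C{j^2n}.
\]
The epochs $j>n/2$ have total expected length at most $C/n$ in each tree, since $\kappa_j\ge j$. With $\Delta=\sum_j|S_j^*-S'_j|$, we conclude that
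\[
\EE\Delta\le\frac{C\log n}n,\qquad\EE H(S^*,S')^2\le\frac Cn .
\]

Write $S^*[t]_j=f_jS_j^*$ with $0\le f_j\le1$. Then $(f_jS'_j)_j=S'[t']$ for some $t'$ with $|t'-t|\le\Delta$, and $H(S^*[t],S'[t'])\le H(S^*,S')$. Lemma \ref{trunc}, applied to $S'$, gives
\[
\EE H(S^*[t],S'[t])\le Cn^{-1/2}+C_T(\log n/n)^{2/3}\le C_Tn^{-1/2}.
\]

\emph{Coupling the types.} Give the two finite trees the same root type. In epoch $j$, a line undergoes a replacement with probability $1-e^{-\theta S_j^*}$ in one tree and $1-e^{-\theta S'_j}$ in the other. If it does, its type at the end of the epoch is an independent sample from $\pi$. Couple these events maximally and use the same sample. When there is no replacement, couple the diffusions as in Lemma \ref{couple}.

Given the trees, the replacements along the line of a given leaf disagree with probability at most $\theta\Delta$. Corresponding leaves therefore satisfy
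\[
\EE\varrho\le2\theta\,\EE\Delta+\sqrt{2\chi}\ \EE H(S^*[t],S'[t])\le C_Tn^{-1/2}.
\]
The empirical measure of the leaves of the second tree has the law of $Z_n(t)$. Gluing this coupling to \eqref{even} proves the lemma.
\end{proof}

We can now prove (B). Let $T\le t<\infty$. By Lemmas \ref{couple} and \ref{genea}, we can couple $X^N(t)$ with a measure $Z$ that, given $n(t)=n\ge1$, has the law of $Z_n(t)$. In this coupling,
\[
\EE\Bigl[\Bigl\|\frac1{n(t)}\sum_i\delta_{X_i^N(t)}-Z\Bigr\|;\ n(t)\ge1\Bigr]\le C_TK^{-1/2}.
\]
Given $n(t)=n\ge1$, attach a copy of $\nu(t)$ to $Z$ by Lemma \ref{comb}. If $n(t)=0$, take an independent copy. Since $n_*\ge K$, the bound \eqref{mass} gives
\[
W_N(t)\le\EE|x(t)-1|+C_TK^{-1/2}+C\,\PP(x(t)<1/2)+C_T(n_*/2)^{-1/2}\le C_TK^{-1/2}.
\]
As $t\to\infty$, both laws converge weakly on compact spaces. The norm is lower semicontinuous, so any limit of the couplings gives the same bound for $W_N(\infty)$.

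For the lower bound, Lemma \ref{size}(a) and (c) show that $\PP(x(t)\ge1+K^{-1/2})\ge c$, including at stationarity. Now use \eqref{low}. \qed

\subsection{Proof of part (C) of Theorem \ref{main}}

Let $0<y\le1/2$, and let $\tau$ be the time after $s$ that $x$ takes to leave the band $|x-1|\le y$. In this band, \eqref{rates} gives
\[
G(x-1)^2=2(x-1)Gx+\frac{b_n+d_n}{n_*^2}\ge\frac12-C(K_1+1)y .
\]
Choose $y$ so small that the right side is at least $1/4$ and $72y^2\le T$.

If $1/n_*\le2y$, a jump out of the band lands within $3y$ of $1$. Optional stopping gives $\frac T4\PP(\tau>T)\le9y^2$, so $\PP(\tau>T)\le1/2$.

If $1/n_*>2y$, the band contains at most one state $n$. Such a state has $n\ge1$ and $n_*=n/x\ge2/3$, so $d_n\ge2/3$. Hence $\PP(\tau>T)\le e^{-2T/3}$. This proves (C). \qed

\subsection{Proof of Proposition \ref{quant}}

By (F2), two molecules sampled from $\nu(t)$ have diffused independently during the last $(\xi_2/\lambda_2)\wedge t$ units of time. The transition density over time $u$ is at most $C(1+1/(\chi u))$. So for $r\le1/2$,
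\[
\PP(|Y_1-Y_2|\le2r)\le C_{T,\chi}\,r^2\log(1/r).
\]
The $r$-neighborhood of the locations of the atoms of $\beta$ splits into at most $N$ sets of diameter at most $2r$. By the Cauchy--Schwarz inequality, its expected $\nu(t)$-mass is at most $(N\,\PP(|Y_1-Y_2|\le2r))^{1/2}$. This is at most $1/2$ for $r=c_{T,\chi}(N\log N)^{-1/2}$. Testing against the distance to these locations, capped at $1$, gives $\EE\|\beta-\nu(t)\|\ge r/2$. \qed

\subsection{Proof of Theorem \ref{polar}}

At stationarity, the clan of a molecule sampled from $\nu$ has a Beta$(1,\theta)$ mass, by (F2). This mass is at least $1-\eps$ with probability $\eps^\theta$. Given an $\eps$-polarized state, the sampled molecule belongs to the large clan with probability at least $1-\eps$. Hence $(1-\eps)p_\eps\le\eps^\theta$.

For the lower bounds consider a forest $F(a)$ of size $n$. The number of particles outside the clan of the first particle is beta-binomial. With $k=\lfloor\eps n\rfloor$, it is at most $k$ with probability
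\begin{equation}\label{first}
\prod_{i=k+1}^{n-1}\frac i{i+\theta}\ge e^{-\theta}\eps^\theta .
\end{equation}
The product tends to $\eps^\theta$ as $n\to\infty$.

Condition on $a$ and on all choices of parents. We confine the first clan by a dyadic argument, in the spirit of the compact support theorem of Dawson and Hochberg \cite{DH}. Group the epochs into blocks $2^l\le j<2^{l+1}$, $l\ge0$, and let $L_l$ be the total duration of block $l$. Choose $r_l=c2^{-l/8}$ with $\sum_lr_l=1$.

At the end of block $l$ the first clan has fewer than $2^{l+1}$ particles. By the fourth moment bound from \eqref{subg}, the ancestral line of each of them has moved farther than $r_l$ during the block with probability at most $C\chi^2L_l^2/r_l^4$. If none of these events occurs in any block, the whole clan lies within distance $1$ of the starting point of its founder. It then lies in a hemisphere. This has conditional probability at least
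\begin{equation}\label{cap}
\bigl(1-C\chi^2Q(a)\bigr)^+,\qquad Q(a)=\sum_{l\ge0}2^{3l/2}L_l^2 ,
\end{equation}
whatever the choices of parents.

Let $Q=Q((\xi_j/\lambda_j)_{j\ge1})$. For this sequence $\EE L_l^2\le C4^{-l}$, so $\EE Q\le C$. The terms of $Q$ are independent, each can be arbitrarily small, and the tail of the series has small mean. Hence $\PP(Q\le y)>0$ for every $y>0$. This holds uniformly in $\theta$, since $Q$ is largest when $\theta=1/L$.

Apply \eqref{first} and \eqref{cap} to the stationary sample $F(S)$ of (F2), and let $n\to\infty$. The $\eps$-polarized probability measures form a weakly closed set, because the spaces of hemispheres and clan labels are compact. Therefore
\[
p_\eps\ge\eps^\theta\,\EE\bigl(1-C\chi^2Q\bigr)^+\ge\eps^\theta\max\{c,\,1-C\chi^2\}.
\]

Finally, letting $t\to\infty$ in (F1) shows that the stationary finite system has the law of $F(\bar S)$, with $\bar S$ as in the proof of Lemma \ref{genea}. By \eqref{good} and Lemma \ref{size}(a), outside an event of probability $CK^{-2}$ it is nonempty and $\bar S_j\le2\xi_j/\lambda_j$ for all $j$. Thus
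\[
p^N_\eps\ge e^{-\theta}\eps^\theta\Bigl(\EE\bigl(1-4C\chi^2Q\bigr)^+-CK^{-2}\Bigr)\ge c\,\eps^\theta
\]
for all large $K$. \qed

\end{document}
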